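\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\Q{\mathcal Q}
\def\D{\mathcal D}
\def\S{\mathbf S}
\def\E{\mathsf E}
\def\Om{\Omega}
\def\om{\omega}
\def\lam{\lambda}
\def\vphi{\varphi}
\def\lc{\lesssim}
\def\inn#1#2{\langle#1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Noncommutative rough maximal operators]{A short proof of the weak type $(1,1)$ bound for noncommutative rough maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lai's theorem that the noncommutative maximal operator with a rough kernel $\Om$ is of weak type $(1,1)$. The proof needs only $\Om\in L\log^+L$. Positivity reduces the problem to one $L_2$ estimate at a single scale. This estimate follows from a pointwise bound for the Fourier transform of the kernel, which we obtain from one integration by parts.
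\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $d\ge2$, and let $\Om\in L_1(\S^{d-1})$ be extended to $\R^d\setminus\{0\}$ as a homogeneous function of degree zero. The averages
\[
M_rf(x)=\frac1{|B(x,r)|}\int_{B(x,r)}\Om(x-y)f(y)\,dy,\qquad r>0,
\]
define the maximal operator with rough kernel $\Om$. For scalar functions, its weak type $(1,1)$ bound is due to M.~Christ \cite{Chr88} when $d=2$ and $\Om\in L_q$, $q>1$, and to M.~Christ and J.~L.~Rubio de Francia \cite{CR88} when $\Om\in L\log^+L$, in every dimension. A.~Seeger \cite{See96} later treated the corresponding singular integrals by a microlocal decomposition.

For operator-valued functions, the case of constant $\Om$ was settled by T.~Mei \cite{Mei07}. X.~Lai \cite{Lai24} proved the weak type $(1,1)$ bound for $\Om\in L(\log^+L)^2$. He passes to a randomized singular integral by means of Mei's theorem and the weak $L_1$ Khintchine inequality of L.~Cadilhac \cite{Cad19}. He then applies Seeger's decomposition to both the good and the bad parts of J.~Parcet's Calder\'on--Zygmund decomposition \cite{Par09}.

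Noncommutative rough singular integrals have recently been shown to be of weak type $(1,1)$ by Lai \cite{Lai26} for $\Om\in L(\log^+L)^{5/2}$, and by Cao, Li and Wu \cite{CLW26} and Hong, Wang, Wang and Xu \cite{HWWX26} for $\Om\in L\log^+L$. Cao and Li \cite{CL26} have treated the maximal truncations. The method of \cite{Lai26} gives a variant of the original proof for $\{M_r\}$, and the $L\log^+L$ range for $\{M_r\}$ can be reached by combining \cite{HWWX26} with the reduction in \cite{Lai24}. The proofs in \cite{Lai26,CLW26,HWWX26} all use Parcet's doubly indexed off-diagonal terms and the full microlocal decomposition. The purpose of this paper is to show that the maximal operator requires much less.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We equip $\A=L_\infty(\R^d)\overline\otimes\M$ with the trace $\vphi=\int_{\R^d}\otimes\,\tau$, so that $L_p(\A)=L_p(\R^d;L_p(\M))$ for $1\le p<\infty$; see \cite{PX03}. We measure the kernel by the Orlicz norm
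\[
\C_\Om=\inf\Big\{t>0:\int_{\S^{d-1}}\frac{|\Om|}{t}\log\Big(2+\frac{|\Om|}t\Big)\,d\sigma\le1\Big\},
\]
which is finite exactly when $\Om\in L\log^+L(\S^{d-1})$.

\begin{theorem}\label{t:main}
Let $\Om\in L\log^+L(\S^{d-1})$. For each $f\in L_1(\A)$ and $\lam>0$ there is a projection $e\in\A$ with
\[
\sup_{r>0}\|e(M_rf)e\|_\infty\le\lam\qquad\text{and}\qquad
\lam\,\vphi(1-e)\le C_d\,\C_\Om\|f\|_1 .
\]
\end{theorem}

This contains the main theorem of \cite{Lai24}, including its constant: $L(\log^+L)^2\subset L\log^+L$, and the inequality $\log(2+t)\le\log3+\log^+t$ gives $\C_\Om\le2\int|\Om|\,(1+\log^+(|\Om|/\|\Om\|_1))\,d\sigma$.

Two observations make the proof short. First, we may take $\Om$ and $f$ positive, so an upper bound for $f$ is as useful as a decomposition of $f$. On the directions where $1+\Om\approx2^m$, we separate the $4m$ stopping scales just below the scale of the kernel from the smaller ones, by the elementary inequality
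\begin{equation}\label{e:pos}
(a+c)f(a+c)\le2afa+2cfc\qquad(a=a^*,\ c=c^*,\ f\ge0).
\end{equation}
The two sides differ by $(a-c)f(a-c)$. This discards all cross terms between the two groups of scales, and the first group is then trivial to estimate in $L_1$.

Second, for the smaller scales it is unnecessary to split the kernel in frequency. We dominate the square of its Fourier transform, pointwise, by a Gaussian plus a small multiple of the mean square of the Fourier transforms of kernels living on tubes (Lemma \ref{l:fourier}). A single Cauchy--Schwarz estimate (Lemma \ref{l:osc}) handles the Gaussian and the tubes alike. No conic multipliers, Littlewood--Paley theory or $L_1$ bounds for oscillatory kernels appear. We also use no Khintchine inequality, no pseudo-localization, and no earlier theorem on maximal operators or singular integrals.

Several ingredients are borrowed. The scheme of estimating nearby scales in $L_1$ and distant scales in $L_2$, with a threshold depending on the size of $\Om$, comes from \cite{Chr88,CR88}. Narrow sectors, tubes, and the gain from directions almost orthogonal to the frequency are Seeger's ideas \cite{See96}. Lemma \ref{l:fourier} is a way of using them that leaves no remainder to estimate. Lemma \ref{l:cz} combines Cuculescu's construction \cite{Cuc71}, Parcet's projection \cite{Par09} and the decomposition of Cadilhac, Conde-Alonso and Parcet \cite{CCP22}; see also \cite{HLX23}. Operator Cauchy--Schwarz estimates of the type in Lemma \ref{l:osc} occur in \cite{CCP22,HLX23} and, for tubes, in \cite{Lai24,HWWX26}. That a logarithm is saved by keeping consecutive scales together in $L_1$ was observed in \cite{CLW26,HWWX26}. Our contribution is the simplification obtained from \eqref{e:pos} and Lemma \ref{l:fourier}. Since it relies on positivity, it does not reprove the results on singular integrals quoted above.

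Section \ref{s:red} reduces Theorem \ref{t:main} to positive dyadic averages. Section \ref{s:proof} treats these averages, using two lemmas which are proved in Section \ref{s:lem}.

\subsection*{Notation}
The constants $C$, and those implicit in $\lc$ and $\approx$, depend only on $d$. Scalars are identified with multiples of the unit, $\|\cdot\|_p$ is the norm of the relevant $L_p$ space, and $\sigma$ is surface measure on $\S^{d-1}$. We put $\widehat H(\xi)=\int e^{-i\inn x\xi}H(x)\,dx$. For a kernel $H$ and $j\in\Z$, we write $H_j(x)=2^{-jd}H(2^{-j}x)$.

We denote by $\Q_k$ the half-open dyadic cubes of side length $2^{k}$ (not $2^{-k}$), and by $\E_k$ the operator of averaging over these cubes. For the operator-valued function $f$ we write $f_k=\E_kf$. Finally, $\D$ is the linear span of the functions $a\chi_Q$ with $Q$ a dyadic cube and $a\in\M\cap L_1(\M)$. It is dense in $L_1(\A)$.

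\section{Reduction to dyadic averages}\label{s:red}

Fix a nonnegative $\phi\in C_c^\infty((0,1))$ equal to $1$ on $[1/4,1/2]$. For a function $\om$ on $\S^{d-1}$ put
\[
K^\om(r\theta)=\om(\theta)\phi(r),\qquad r>0,\ \theta\in\S^{d-1}.
\]
Then $\|K^\om_j\|_1\lc\|\om\|_1$, and $K^\om_j$ is supported in $B(0,2^j)$.

\begin{theorem}\label{t:dya}
Suppose that $\Om\ge0$, $\int\Om\log(2+\Om)\,d\sigma\le1$ and $0\le f\in\D$. Then there is a projection $e\in\A$ such that
\[
\vphi(1-e)\lc\|f\|_1\qquad\text{and}\qquad e(K^\Om_j*f)e\le C\quad\text{for all }j\in\Z.
\]
\end{theorem}

Theorem \ref{t:main} follows from this in three steps. Recall that $\vphi(1-\bigwedge_ne_n)\le\sum_n\vphi(1-e_n)$ for any projections $e_n$.

\emph{Step 1.} Let $\Om$, $f$ and $e$ be as in Theorem \ref{t:dya}. If $0<|y|<r$, then $\phi(2^{-j}|y|)=1$ for some $j$ with $2^j\le4r$. Hence
\[
0\le e(M_rf)e\lc r^{-d}\sum_{2^j\le4r}2^{jd}\,e(K_j^\Om*f)e\lc1 .
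\]
Applying this to $\Om/\C_\Om$ and $C\,\C_\Om f/\lam$ proves Theorem \ref{t:main} for $\Om\ge0$ and $0\le f\in\D$.

\emph{Step 2.} For complex $\Om$ and $f\in\D$, split each into the positive and negative parts of its real and imaginary parts. This preserves $\D$ and increases neither $\C_\Om$ nor $\|f\|_1$. Apply Step 1 to the sixteen resulting pairs at level $\lam/16$, and take the infimum of the projections.

\emph{Step 3.} By density, any $f\in L_1(\A)$ is a sum $\sum_{n\ge1}f^{(n)}$ with $f^{(n)}\in\D$ and $\|f^{(n)}\|_1\lc4^{-n}\|f\|_1$. Let $e_n$ be the projection given by Step 2 for $f^{(n)}$ at level $2^{-n}\lam$, and let $e=\bigwedge_ne_n$. Then $\lam\vphi(1-e)\lc\C_\Om\|f\|_1$. Each $M_r$ is bounded on $L_1(\A)$, so $e(M_rf)e=\sum_ne(M_rf^{(n)})e$. The $n$th term has operator norm at most $2^{-n}\lam$, and Theorem \ref{t:main} follows.

\section{Proof of Theorem \ref{t:dya}}\label{s:proof}

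From now on $0\le f\in\D$ is fixed.

\subsection{Noncommutative Calder\'on--Zygmund decomposition}
For $k$ large we have $f_k\le1$, and there we set $q_k=1$ and $p_k=0$. For the remaining $k$ we define, by downward induction,
\[
p_k=\chi_{(1,\infty)}(q_{k+1}f_kq_{k+1}),\qquad q_k=q_{k+1}-p_k .
\]
These are projections, constant on the cubes of $\Q_k$. The $p_k$ are pairwise orthogonal, and $1-q_k=\sum_{l\ge k}p_l$. The spectral theorem and the inequality $f_k\le2^df_{k+1}$ give
\begin{equation}\label{e:cuc}
q_kf_kq_k\le q_k,\qquad p_k\le p_kf_kp_k,\qquad p_kf_kq_k=0,\qquad q_{k+1}f_kq_{k+1}\le2^d .
\end{equation}
If $k$ is so small that $f_k=f_{k+1}=f$, then $p_k=0$. Thus only finitely many $p_k$ are nonzero, and for all small $k$ the projection $q_k$ equals a fixed projection $q$ with $qfq\le q$. Put
\[
\mu_k=\vphi(p_kf),\qquad D_k=p_kfq_{k+1}+q_kfp_k,\qquad b_k=D_k-\E_kD_k .
\]
Orthogonality of the $p_k$ yields
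\begin{equation}\label{e:mass}
\sum_k\mu_k\le\|f\|_1 .
\end{equation}

\begin{lemma}\label{l:cz}
\begin{enumerate}[\rm(i)]
\item Each $b_k$ is self-adjoint, and $q_kfq_k\le2^d+\sum_{l<k}b_l$.
\item There is a projection $\zeta\in\A$ with $\vphi(1-\zeta)\le3^d\|f\|_1$ such that
\[
\zeta\,(K_j^\Om*f)\,\zeta=\zeta\,\big(K_j^\Om*(q_jfq_j)\big)\,\zeta\qquad\text{for all }j\in\Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D_l=q_{l+1}fq_{l+1}-q_lfq_l$, which is self-adjoint. By \eqref{e:cuc}, $\E_lD_l=p_lf_lp_l\le2^dp_l$. Telescoping,
\[
q_kfq_k=qfq+\sum_{l<k}\E_lD_l+\sum_{l<k}b_l\le q+2^d\sum_{l<k}p_l+\sum_{l<k}b_l\le2^d+\sum_{l<k}b_l .
\]

(ii) Let $p_Q$ be the value of $p_l$ on $Q\in\Q_l$, and let $3Q$ be the concentric triple of $Q$. Set $\zeta=1-\bigvee_Qp_Q\chi_{3Q}$, where $Q$ runs over all dyadic cubes; only finitely many $p_Q$ are nonzero. By \eqref{e:cuc}, $\vphi(p_l)\le\vphi(p_lf_l)=\mu_l$. So $\vphi(1-\zeta)\le3^d\sum_l\vphi(p_l)\le3^d\|f\|_1$.

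Suppose $|x-y|<2^j$. If $l\ge j$ and $y\in Q\in\Q_l$, then $x\in3Q$, and so $\zeta(x)p_l(y)=0$. Therefore $\zeta(x)=\zeta(x)q_j(y)$. Since $K_j^\Om$ is supported in $B(0,2^j)$, the identity follows.
\end{proof}

\subsection{Estimates for the bad functions}
For an integrable function $H:\R^d\to\R^N$ and $\rho>0$ define
\[
\osc_\rho H(x)=\sup_{u,u'\in B(x,\sqrt d\rho)}|H(u)-H(u')|,\qquad
[H]_\rho=\int_{\R^d}\osc_\rho H(x)\,dx .
\]
The balls are open, so $\osc_\rho H$ is lower semicontinuous and hence measurable. A change of variables gives $[H_j]_{2^j\rho}=[H]_\rho$.

The next two lemmas are proved in Section \ref{s:lem}. In the first, $\|H*b_k\|_2^2$ means the sum over the $N$ coordinates of $H$.

\begin{lemma}\label{l:osc}
For every integrable $H:\R^d\to\R^N$ with $N\le d+2$, and every $k\in\Z$,
\[
\|H*b_k\|_2^2\lc[H]_{2^k}^2\,\mu_k .
\]
\end{lemma}

\begin{lemma}\label{l:fourier}
Let $\om:\S^{d-1}\to[-1,1]$ be Borel and let $0<\eta\le1$. There are functions $G^v:\R^d\to\R^{d+2}$, $v\in\S^{d-1}$, jointly Borel in $(v,x)$, with the following properties.
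\begin{enumerate}[\rm(i)]
\item $|G^v|\lc\eta^{1-d}$, and $G^v$ vanishes outside the $\eta$-neighbourhood of the segment $[0,v]$.
\item For all $\xi\in\R^d$,
\[
|\widehat{K^\om}(\xi)|^2\lc e^{-2\eta^2|\xi|^2}+\eta\int_{\S^{d-1}}|\widehat{G^v}(\xi)|^2\,d\sigma(v).
\]
\end{enumerate}
\end{lemma}

Together they give the only decay estimate that we need.

\begin{proposition}\label{p:decay}
For bounded real $\om$, $j\in\Z$ and $s\ge0$,
\[
\|K_j^\om*b_{j-s}\|_2\lc2^{-s/3}\|\om\|_\infty\,\mu_{j-s}^{1/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\om$ is Borel and $|\om|\le1$. Put $\rho=2^{-s}$ and $\eta=\rho^{2/3}$, so that $\rho\le\eta\le1$. Let $G^v$ be as in Lemma \ref{l:fourier}, and let $\Gamma$ be the Gaussian with $\widehat\Gamma(\xi)=e^{-\eta^2|\xi|^2}$.

By scaling and the mean value theorem, $[\Gamma]_\rho\lc\rho/\eta$. The function $\osc_\rho G^v$ is $O(\eta^{1-d})$. It vanishes outside the $(1+\sqrt d)\eta$-neighbourhood of $[0,v]$, a set of measure $O(\eta^{d-1})$. Thus $[G^v]_\rho\lc1$.

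Evaluate Lemma \ref{l:fourier}(ii) at $2^j\xi$, multiply by $\|\widehat{b_{j-s}}(\xi)\|_{L_2(\M)}^2$ and integrate in $\xi$. Plancherel's theorem for functions with values in the Hilbert space $L_2(\M)$, followed by Lemma \ref{l:osc}, gives
\begin{align*}
\|K_j^\om*b_{j-s}\|_2^2
&\lc\|\Gamma_j*b_{j-s}\|_2^2+\eta\int_{\S^{d-1}}\|G^v_j*b_{j-s}\|_2^2\,d\sigma(v)\\
&\lc\big((\rho/\eta)^2+\eta\big)\mu_{j-s}=2\cdot2^{-2s/3}\mu_{j-s}.\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the projection}
Write $\Om=\sum_{m\ge1}\Om_m$, where $\Om_m=\Om\chi_{\{2^{m-1}\le1+\Om<2^m\}}$. Then
\begin{equation}\label{e:layers}
0\le\Om_m\le2^m,\qquad\sum_{m\ge1}m\|\Om_m\|_1\lc\int_{\S^{d-1}}\Om\log(2+\Om)\,d\sigma\le1 .
\end{equation}
Let $P_{j,m}=\sum_{s=1}^{4m}p_{j-s}$, so that $q_j=q_{j-4m}+P_{j,m}$. By \eqref{e:pos} and Lemma \ref{l:cz}(i),
\[
q_jfq_j\le2^{d+1}+2P_{j,m}fP_{j,m}+2\sum_{s>4m}b_{j-s}.
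\]
Convolve this with the nonnegative kernel $K_j^{\Om_m}$ and sum over $m$. We obtain
\begin{equation}\label{e:AB}
K_j^\Om*(q_jfq_j)\le C+2A_j+2B_j,
\end{equation}
where
\[
A_j=\sum_{m\ge1}K_j^{\Om_m}*(P_{j,m}fP_{j,m}),\qquad
B_j=\sum_{m\ge1}\sum_{s>4m}K_j^{\Om_m}*b_{j-s}.
\]
For fixed $j$ these series converge absolutely in $L_1(\A)\cap\A$, because $\sum_m\|\Om_m\|_1<\infty$ and only finitely many $p_l$ and $b_l$ are nonzero.

The operator $A_j$ is positive, and $\vphi(P_{j,m}fP_{j,m})=\sum_{s=1}^{4m}\mu_{j-s}$. By \eqref{e:mass} and \eqref{e:layers},
\[
\sum_j\|A_j\|_1\lc\sum_{m\ge1}\|\Om_m\|_1\sum_{s=1}^{4m}\sum_j\mu_{j-s}\lc\|f\|_1 .
\]
The operator $B_j$ is self-adjoint. Minkowski's inequality, Proposition \ref{p:decay} and \eqref{e:mass} give
\[
\Big(\sum_j\|B_j\|_2^2\Big)^{1/2}\lc\sum_{m\ge1}\sum_{s>4m}2^m2^{-s/3}\Big(\sum_j\mu_{j-s}\Big)^{1/2}
\lc\sum_{m\ge1}2^{-m/3}\|f\|_1^{1/2}.
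\]
Hence $h=\sum_j(2A_j+B_j^2)$ is a positive element of $L_1(\A)$ with $\|h\|_1\lc\|f\|_1$. Since $2B_j\le1+B_j^2$, inequality \eqref{e:AB} implies
\[
K_j^\Om*(q_jfq_j)\le C+h\qquad\text{for all }j\in\Z .
\]

Now take $e=\zeta\wedge\chi_{[0,1]}(h)$. By Chebyshev's inequality,
\[
\vphi(1-e)\le\vphi(1-\zeta)+\|h\|_1\lc\|f\|_1 .
\]
Since $e\le\zeta$ and $ehe\le1$, Lemma \ref{l:cz}(ii) gives
\[
e(K_j^\Om*f)e=e\big(K_j^\Om*(q_jfq_j)\big)e\le C+1\qquad\text{for all }j\in\Z.
\]
This proves Theorem \ref{t:dya}. \qed

\section{Proofs of the lemmas related to the bad functions}\label{s:lem}

\subsection{Proof of Lemma \ref{l:osc}}
We may assume that $H$ is real-valued and that $w=\osc_{2^k}H$ is integrable. Fix $x\in\R^d$. For $y\in Q\in\Q_k$ put
\[
\kappa(y)=H(x-y)-\frac1{|Q|}\int_QH(x-y')\,dy' .
\]
Since $b_k=D_k-\E_kD_k$, we have $H*b_k(x)=\int\kappa(y)D_k(y)\,dy$. By the definition of $w$,
\begin{equation}\label{e:kappa}
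|\kappa(y)|\le w(x-z)\qquad\text{whenever $y$ and $z$ lie in the same cube of $\Q_k$.}
\end{equation}
As $\kappa$ is real and $D_k=(q_{k+1}fp_k)^*+q_kfp_k$, it is enough to estimate
\[
X(x)=\int_{\R^d}\kappa(y)\,(afp_k)(y)\,dy,\qquad a\in\{q_k,q_{k+1}\}.
\]
In both cases $a$ is constant on the cubes of $\Q_k$, and $af_ka\le2^d$ by \eqref{e:cuc}. So $\int_Qafa\le2^d|Q|$ for $Q\in\Q_k$, and \eqref{e:kappa} gives the operator inequality
\[
\int_{\R^d}|\kappa|\,afa\,dy\le\sum_{Q\in\Q_k}2^d|Q|\inf_{z\in Q}w(x-z)\le2^d\|w\|_1 .
\]

Let $u$ be a unit vector of $L_2(\M)$. We apply the Cauchy--Schwarz inequality in $L_2(\M)$ and then in $y$:
\begin{align*}
|\tau(u^*X(x))|^2
&\le\Big(\int|\kappa|\,\|f^{1/2}au\|_{L_2(\M)}\|f^{1/2}p_k\|_{L_2(\M)}\,dy\Big)^2\\
&\le\tau\Big(u^*\Big(\int|\kappa|\,afa\,dy\Big)u\Big)\int|\kappa|\,\tau(p_kf)\,dy\\
&\le2^d\|w\|_1\int w(x-y)\,\tau\big(p_k(y)f(y)\big)\,dy .
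\end{align*}
Take the supremum over $u$ and integrate in $x$. This gives $\|X\|_2^2\le2^d\|w\|_1^2\,\mu_k$, as required. \qed

\subsection{Proof of Lemma \ref{l:fourier}}
Let $c_\eta\approx\eta^{d-1}$ be the measure of a cap $\{\theta\in\S^{d-1}:|\theta-v|<\eta\}$, and put
\[
\om_v(\theta)=c_\eta^{-1}\om(\theta)\chi_{\{|\theta-v|<\eta\}} .
\]
Define $G^v=(U^v,V^v,W^v)$, with values in $\R\times\R\times\R^d$, by
\begin{gather*}
U^v(r\theta)=\om_v(\theta)\phi(r),\qquad
V^v(r\theta)=\om_v(\theta)\,r^{1-d}\big(r^{d-1}\phi(r)\big)',\\
W^v(r\theta)=\frac{v-\theta}{\eta}\,U^v(r\theta).
\end{gather*}
These functions vanish unless $r\in\operatorname{supp}\phi$ and $|\theta-v|<\eta$. This gives (i). Moreover $\om=\int\om_v\,d\sigma(v)$, so
\begin{equation}\label{e:avg}
K^\om=\int_{\S^{d-1}}U^v\,d\sigma(v).
\end{equation}

If $|\xi|\le1/\eta$, then (ii) holds because $|\widehat{K^\om}|\le\|K^\om\|_1\lc1$. Suppose that $|\xi|>1/\eta$, and write $\xi'=\xi/|\xi|$. In polar coordinates, an integration by parts in $r$ gives
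\[
\widehat{V^v}(\xi)=\int_{\S^{d-1}}\int_0^\infty i\inn\theta\xi\,e^{-ir\inn\theta\xi}\,\om_v(\theta)\phi(r)\,r^{d-1}\,dr\,d\sigma(\theta).
\]
Since $\inn v\xi=\inn\theta\xi+\inn{v-\theta}\xi$, we arrive at the identity
\[
i\inn v\xi\,\widehat{U^v}(\xi)=\widehat{V^v}(\xi)+i\eta\,\xi\cdot\widehat{W^v}(\xi).
\]
Dividing by $|\xi|$ and using $1/|\xi|<\eta$, we get $|\inn v{\xi'}|\,|\widehat{U^v}(\xi)|\le2\eta|\widehat{G^v}(\xi)|$. Trivially $|\widehat{U^v}|\le|\widehat{G^v}|$. Hence
\[
|\widehat{U^v}(\xi)|\le\frac{3\eta}{\eta+|\inn v{\xi'}|}\,|\widehat{G^v}(\xi)| .
\]
By \eqref{e:avg} and the Cauchy--Schwarz inequality,
\[
|\widehat{K^\om}(\xi)|^2\le\int_{\S^{d-1}}\frac{9\eta^2\,d\sigma(v)}{(\eta+|\inn v{\xi'}|)^2}\ \int_{\S^{d-1}}|\widehat{G^v}(\xi)|^2\,d\sigma(v).
\]
The image of $\sigma$ under $v\mapsto\inn v{\xi'}$ has a bounded density on $[-1/2,1/2]$. So the first integral is at most
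\[
C\int_\R\frac{\eta^2\,dt}{(\eta+|t|)^2}+C\eta^2\lc\eta .
\]
This proves (ii), and completes the proof of Theorem \ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{Cad19} L.~Cadilhac, \emph{Noncommutative Khintchine inequalities in interpolation spaces of $L_p$-spaces}, Adv. Math. \textbf{352} (2019), 265--296.

\bibitem{CCP22} L.~Cadilhac, J.~M.~Conde-Alonso and J.~Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on--Zygmund theory}, J. Math. Pures Appl. \textbf{163} (2022), 450--472.

\bibitem{CL26} J.~Cao and W.~Li, \emph{Weak type $(1,1)$ estimates for noncommutative maximal truncated rough singular integrals}, arXiv:2610.33284.

\bibitem{CLW26} J.~Cao, W.~Li and L.~Wu, \emph{Weak type $(1,1)$ estimates for noncommutative rough singular integrals}, arXiv:2610.15633.

\bibitem{Chr88} M.~Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. (2) \textbf{128} (1988), 19--42.

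\bibitem{CR88} M.~Christ and J.~L.~Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators. II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{Cuc71} I.~Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{HLX23} G.~Hong, X.~Lai and B.~Xu, \emph{Maximal singular integral operators acting on noncommutative $L_p$-spaces}, Math. Ann. \textbf{386} (2023), 375--414.

\bibitem{HWWX26} G.~Hong, L.~Wang, X.~Wang and B.~Xu, \emph{A noncommutative weak $L_1$-estimate for rough singular integrals}, arXiv:2610.25339.

\bibitem{Lai24} X.~Lai, \emph{Noncommutative maximal operators with rough kernels}, Anal. PDE \textbf{17} (2024), 1439--1471; arXiv:1912.09063.

\bibitem{Lai26} X.~Lai, \emph{Weak type $(1,1)$ boundedness of noncommutative singular integral operators with rough kernels}, arXiv:2609.38671.

\bibitem{Mei07} T.~Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~881.

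\bibitem{Par09} J.~Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory}, J. Funct. Anal. \textbf{256} (2009), 509--593.

\bibitem{PX03} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{See96} A.~Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\end{thebibliography}

\end{document}
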